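\documentclass[11pt,reqno,tbtags]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\zb}{\bar\zeta}

\begin{document}

\begin{center}
{\Large\bf On fastest strong stationary times for skip-free\\ and more general chains, without monotonicity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{2ex}
\begin{center}{\sl ABSTRACT}\end{center}

Let $T$ be a fastest strong stationary time of an ergodic skip-free chain on $\{0,\dots,d\}$ started at~$0$. Fill expressed the law of~$T$ through the eigenvalues of the chain, assuming that the time-reversal is stochastically monotone. We determine what the eigenvalues say about~$T$ when that assumption is dropped.

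Let $K$ be the sum of the reciprocals of the nonzero eigenvalues of the negated generator, and let $\gamma$ be the spectral gap. For chains with real eigenvalues and $\gamma K\to\infty$, the possible limit laws of $T/K$ are exactly the probability laws on $[1,2]$. In particular, the known criterion for separation cutoff fails without monotonicity. The bounds $1$ and~$2$ hold for complex eigenvalues too if $\gamma K/\log(2d)\to\infty$. With no hypothesis on the eigenvalues, we give a spectral formula, correct up to absolute constants, for the mean of a fastest strong stationary time from the worst initial state.

The results hold in discrete and in continuous time, and the upper bounds hold for all finite ergodic chains.

\bigskip
{\small\noindent{\em AMS subject classifications.\/} Primary 60J27; secondary 60J10, 60J35, 60G40.}

\section{Introduction and summary}\label{S:intro}

A Markov chain~$X$ on $\{0,\dots,d\}$, $d\ge1$, is (upward) \emph{skip-free} if no transition raises it by more than one unit. Brown and Shao~\cite{BS} expressed the passage time of such a chain from~$0$ to~$d$ through eigenvalues, and Fill~\cite{Fill} found the counterpart for the time to stationarity.

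To state it, let $X$ be ergodic (irreducible and, in discrete time, aperiodic) with stationary distribution~$\pi$. Put
$$
f_{xy}(t):=\PP_x(X_t=y)/\pi(y)\quad(t\ge0),\qquad f_{xy}(t):=0\quad(t<0).
$$
A \emph{strong stationary time} (SST) is a randomized stopping time such that the stopped state has law~$\pi$ and is independent of the time. From each initial state~$x$ there is a stochastically smallest, or \emph{fastest}, SST $T_x$, and by \cite{AD,TTS}
\begin{equation}\label{sep}
\PP(T_x\le t)=\min_y f_{xy}(t).
\end{equation}
We write $T:=T_0$. In continuous time, $\nu_0,\dots,\nu_{d-1}$ denote the nonzero eigenvalues of $-G$, where $G$ is the generator. In discrete time, $\theta_0,\dots,\theta_{d-1}$ denote the non-unit eigenvalues of the transition matrix~$P$. The \emph{transform} of~$T$ is $\EE\,e^{-uT}$ ($u>0$) in the first case and $\EE\,u^T$ ($0<u<1$) in the second. We use the following functions of the eigenvalues:
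$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
 &\text{continuous time}&\text{discrete time}\\ \hline
\Phi(u)&\prod_j \nu_j/(\nu_j+u)&\prod_j (1-\theta_j)u/(1-\theta_ju)\\
K&\sum_j 1/\nu_j&\sum_j 1/(1-\theta_j)\\
\gamma&\min_j\re\nu_j&1-\max_j|\theta_j|\\
h(t)&\sum_j e^{-\nu_jt}&\sum_j\theta_j^t
\end{array}
$$
The number $K>0$ is Kemeny's constant, and $\gamma$ is the spectral gap. We say that $X$ has \emph{real spectrum} if the $\nu_j$ are real or, in discrete time, if the $\theta_j$ are real and nonnegative.

\begin{theorem}[{\cite[Theorem~1.4]{Fill}}]\label{T:Fill}
If $X$ is ergodic and skip-free and its time-reversal is stochastically monotone, then $T$ has transform~$\Phi$. In particular, $\EE\,T=K$.
\end{theorem}

Formulas of this kind underlie the theory of separation cutoff, that is, of the concentration of~$T$ along a sequence of chains. Diaconis and Saloff-Coste~\cite{DSC} showed that continuous-time birth-and-death chains started at~$0$ have cutoff if and only if $\gamma K\to\infty$. Mao, Zhang and Zhang~\cite{MZZ} and Choi and Patie~\cite{CP} obtained criteria for classes of skip-free chains, in both cases retaining the monotone time-reversal. For reversible chains with nonnegative eigenvalues, Jerison~\cite{J} showed that every $T_x$ is stochastically dominated by the law with transform~$\Phi$. For general chains, Jerison~\cite{J} and Szehr, Reeb and Wolf~\cite{SRW} gave eigenvalue bounds on total variation distance that use only the boundedness of the powers of~$P$.

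Our main theorem assumes neither monotonicity nor reversibility. It says that $T$ lies between $K$ and $2K$, up to explicit errors. Put
$$
D:=1\ \text{ if $X$ has real spectrum},\qquad D:=\sqrt d\ \text{ otherwise}.
$$
The letters $C$ and~$c$ denote positive absolute constants that may change from line to line.

\begin{theorem}\label{T:main}
Let $X$ be an ergodic chain on $\{0,\dots,d\}$, in discrete or continuous time. Let $0<\eta\le1/20$ and $t\ge0$.

\emph{(a)} If $X$ is skip-free, then $\EE\,T\ge K$ and
$$
\PP(T\le t)\le\exp\bigl(-\eta\gamma\,[(1-2\eta)K-t]\bigr).
$$

\emph{(b)} Whether or not $X$ is skip-free, every state~$x$ satisfies
\begin{equation}\label{tail}
\PP(T_x>t)\le CD\eta^{-2}\exp\bigl(-\eta\gamma\,[\tfrac12t-(1+35\eta)K]\bigr).
\end{equation}
Consequently, with $\Delta:=\gamma^{-1}\log[2D(1+\gamma K)]$,
\begin{equation}\label{mean}
\EE\,T_x\le 2K+C\bigl(\sqrt{K\Delta}+\Delta\bigr).
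\end{equation}
\end{theorem}

The constants $1$ and~$2$ are optimal, and in the limit there is no other constraint:

\begin{theorem}\label{T:limits}
The following hold in discrete and in continuous time.

\emph{(a)} Along any sequence of ergodic skip-free chains with $\gamma K/\log(2D)\to\infty$, the variables $T/K$ are tight and every subsequential limit law is supported in $[1,2]$.

\emph{(b)} For every probability law~$\mu$ on $[1,2]$ there is a sequence of ergodic skip-free chains, with real spectrum and simple eigenvalues, along which $\gamma K\to\infty$ and $T/K$ converges in law to~$\mu$.
\end{theorem}

\begin{remark}
Any nondegenerate~$\mu$ shows that the criterion of~\cite{DSC} does not extend to all skip-free chains with real spectrum. The choice $\mu=\delta_2$ shows that $2K$ cannot be reduced in~\eqref{mean}, and that Jerison's domination can fail by a factor~$2$ without reversibility. For complex eigenvalues the logarithm in part~(a) is needed, up to a factor $(\log\log d)^2$; see Remark~\ref{R:log}.
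\end{remark}

When $\gamma K/\log(2D)$ is small, the chain may be nearly periodic, and an SST may take much longer than~$K$. One more spectral quantity accounts for this:
$$
\tau:=\inf\{t\ge0:\ h(s)\ge-\tfrac12\text{ for all }s\ge t\},
$$
where $s$ and~$t$ are integers in discrete time. Chains with real spectrum have $\tau=0$.

\begin{theorem}\label{T:order}
Every ergodic skip-free chain, in discrete or continuous time, satisfies
$$
\tfrac13(K+\tau)\le\max_x\EE\,T_x\le1700\,(K+\tau).
$$
The upper bound holds for every finite ergodic chain.
\end{theorem}

The maximum over~$x$ is needed: in general the eigenvalues do not determine even the order of $\EE\,T_0$ (Remark~\ref{R:start}). Our last result is an elementary complement, which gives Fill's exact formula under a strictly weaker hypothesis.

\begin{theorem}\label{T:exact}
For every ergodic skip-free chain, the transform of~$T$ is at most~$\Phi$. It equals~$\Phi$ if $\PP_0(X_t>y)$ is nondecreasing in~$t$ for each~$y$. This condition holds if either $X$ or its time-reversal is stochastically monotone.
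\end{theorem}

We do not know whether the error term in~\eqref{mean} can be omitted altogether for chains with real spectrum.

The main step toward Theorem~\ref{T:main}(b) is to bound the resolvent of~$P$ at points \emph{inside} the unit disk. Carleman's inequality reduces this to bounding a Hilbert--Schmidt norm, and a first-passage decomposition bounds that norm by traces, hence by eigenvalues. It follows that the chain and its reversal both mix in total variation by about time~$K$, which gives $2K$ for an SST. For Theorem~\ref{T:limits}(b) we repeatedly attach a fast path below the state space. Each path counts once in~$K$, but the chain must cross it twice to reach certain rare states in the typical way.

Section~\ref{S:lower} proves Theorems~\ref{T:exact} and~\ref{T:main}(a), and Section~\ref{S:upper} proves Theorem~\ref{T:main}(b). Section~\ref{S:construct} contains the constructions for Theorem~\ref{T:limits}. Theorem~\ref{T:order} is proved in Section~\ref{S:order}. Throughout, $\Pi$ is the matrix with all rows equal to~$\pi$.

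\section{Proofs of Theorems~\ref{T:exact} and~\ref{T:main}(a)}\label{S:lower}

We begin with the identity behind Theorem~\ref{T:Fill}. It is implicit in \cite[Section~4]{Fill} and needs no monotonicity.

\begin{lemma}\label{L:corner}
If $X$ is ergodic and skip-free, then $\Phi(u)$ equals $(1-u)\sum_{t\ge0}u^tf_{0d}(t)$ in discrete time and $u\int_0^\infty e^{-ut}f_{0d}(t)\,dt$ in continuous time.
\end{lemma}

\begin{proof}
By Cramer's rule, $(I-uP)^{-1}(0,d)=u^dp_{01}\cdots p_{d-1,d}/\det(I-uP)$, since the relevant minor is triangular. This proves the claim up to a constant factor. The factor is~$1$ because $f_{0d}(t)\to1$. In continuous time use $(uI-G)^{-1}$ in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:exact}]
The inequality follows from Lemma~\ref{L:corner}, because $\PP(T\le t)\le f_{0d}(t)$ by~\eqref{sep}. For $y<d$, the skip-free property gives
\begin{multline}\label{flux}
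\PP_0(X_{t+1}>y)-\PP_0(X_t>y)\\
=\pi(y)p_{y,y+1}f_{0y}(t)-\sum_{z>y}\pi(z)P(z,\{0,\dots,y\})f_{0z}(t).
\end{multline}
In continuous time the same identity holds with a derivative on the left and rates on the right. By stationarity, the right side vanishes if every~$f$ is replaced by~$1$. So if the left side is nonnegative, then $f_{0y}(t)$ is at least a convex combination of the $f_{0z}(t)$ with $z>y$. By downward induction on~$y$, the minimum in~\eqref{sep} is attained at~$d$, and the transform is~$\Phi$.

If the reversal is monotone, then $f_{0y}(t)$ is nonincreasing in~$y$, so \eqref{flux} is nonnegative. If $X$ is monotone, then $\PP_0(X_{s+t}>y)=\EE_0\,\PP_{X_s}(X_t>y)\ge\PP_0(X_t>y)$.
\end{proof}

\begin{remark}
For $d\ge2$, the chain that moves up at rate~$1$ (except from~$d$) and jumps to~$0$ at rate~$1$ is monotone. Its reversal is not, since it can jump from~$0$ to~$2$ but can only move down from~$1$.
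\end{remark}

In discrete time put $K(u):=\sum_{j<d}(1-u\theta_j)^{-1}$. We shall use the elementary inequality
\begin{equation}\label{elem}
|1-v|^{-2}\le\gamma^{-1}\re\,(1-v)^{-1}\qquad(|v|\le1-\gamma).
\end{equation}

\begin{lemma}\label{L:K}
If $0<\eta<1$ and $1-\eta\gamma\le u\le1$, then $|K(u)-K|\le\eta K/(1-\eta)$.
\end{lemma}

\begin{proof}
We have $|1-u\theta_j|\ge|1-\theta_j|-\eta\gamma\ge(1-\eta)|1-\theta_j|$. So the $j$th terms of $K(u)$ and~$K$ differ by at most $\eta\gamma(1-\eta)^{-1}|1-\theta_j|^{-2}$. Apply~\eqref{elem} and sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(a)]
The transform of~$T$ is at most~$\Phi$. Comparing derivatives at $u=1$ (in continuous time, at $u=0$) gives $\EE\,T\ge K$.

In discrete time take $u=1-\eta\gamma$. Lemma~\ref{L:K} gives
$$
\log\Phi(u)=-\int_u^1K(v)\,\frac{dv}v\le(1-2\eta)K\log u .
$$
Hence $\PP(T\le t)\le u^{-t}\Phi(u)\le u^{(1-2\eta)K-t}$. This proves the tail bound when the exponent is nonnegative, and otherwise the bound is trivial.

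In continuous time apply this result to the skip-free kernel $I+\delta G$, with parameters $K_\delta$ and~$\gamma_\delta$, and let $\delta\downarrow0$. We have $\delta K_\delta=K$, $\gamma_\delta/\delta\to\gamma$, and $(I+\delta G)^{\lfloor t/\delta\rfloor}\to e^{tG}$.
\end{proof}

\section{Proof of Theorem~\ref{T:main}(b)}\label{S:upper}

In this section $X$ is any ergodic chain, and time is discrete until the final proof. Fix a state~$x$ and $0<\eta\le1/20$, and put $K':=(1+35\eta)K$. For $|u|<1$ let $R_u:=(I-uP)^{-1}$. Given $0<a\le1/5$ and $\omega\in[-\pi,\pi]$, put
$$
r:=1-a,\qquad\zeta:=re^{i\omega},\qquad\alpha:=1-r^2\in[a,2a],\qquad R:=R_{\zb},
$$
and
\begin{equation}\label{W}
W:=I-\alpha R=\zb\,(\zeta I-P)R .
\end{equation}
Let $m:=\eta a\,R_{1-\eta a}(x,\cdot)$, a strictly positive probability vector. The norms $\|\cdot\|$ and $\|\cdot\|_{\HS}$ refer to the Hilbert space $\ell^2(m)$. We use $m$ rather than the stationary distribution because it controls values at~$x$: every function~$\chi$ satisfies
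\begin{equation}\label{point}
|R\chi(x)|\le R_{1-\eta a}|\chi|(x)\le(\eta a)^{-1}\|\chi\| .
\end{equation}

\begin{lemma}\label{L:HS}
With $U:=\re\tr R+2\tr(R_r-R_{r^2})$, we have
$$
\|R\|_{\HS}^2\le\frac{U}{(1-\eta)\alpha}.
$$
\end{lemma}

\begin{proof}
Let $H_y:=\min\{t\ge0:X_t=y\}$. The strong Markov property gives $R_u(z,y)=(\EE_z\,u^{H_y})R_u(y,y)$. Therefore
$$
|R(z,y)|^2\le(\EE_z\,r^{2H_y})\,|R(y,y)|^2=R_{r^2}(z,y)\,\frac{|R(y,y)|^2}{R_{r^2}(y,y)}.
$$
The definition of~$m$ gives $(1-\eta a)\,mP\le m$. Summing a geometric series, we get $mR_{r^2}\le m/(\alpha-\eta a)\le m/((1-\eta)\alpha)$. Thus
\begin{equation}\label{HS1}
\|R\|_{\HS}^2=\sum_{z,y}\frac{m(z)}{m(y)}|R(z,y)|^2\le\frac1{(1-\eta)\alpha}\sum_y\frac{|R(y,y)|^2}{R_{r^2}(y,y)}.
\end{equation}

Fix~$y$ and write $\rho(u):=R_u(y,y)$. Then $1/\rho(u)=1-\EE_y\,u^{H}$, where $H$ is the first return time to~$y$. It follows that $\re(1/\rho(\zb))\ge1/\rho(r)$, that is, $|\rho(\zb)|^2\le\rho(r)\re\rho(\zb)$. Since $1-r^{2H}\le2(1-r^H)$, we also have $\re\rho(\zb)\le\rho(r)\le2\rho(r^2)$. Hence
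$$
\frac{|\rho(\zb)|^2}{\rho(r^2)}\le\re\rho(\zb)+\frac{\re\rho(\zb)}{\rho(r^2)}\,[\rho(r)-\rho(r^2)]\le\re\rho(\zb)+2[\rho(r)-\rho(r^2)].
$$
Insert this in~\eqref{HS1}.
\end{proof}

\begin{lemma}\label{L:res}
Suppose that either \emph{(i)} $a=\eta\gamma$, or \emph{(ii)} $X$ has real spectrum and $a=\eta\max(\gamma,|\omega|)$. Then $W$ is invertible and $\|W^{-1}\|\le Ce^{aK'}$.
\end{lemma}

\begin{proof}
Put $\theta_d:=1$. The eigenvalues of~$W$ are $1-w_j$, where $w_j:=\alpha/(1-\zb\theta_j)$. We claim that in both cases
\begin{equation}\label{three}
\max_{j<d}|w_j|\le\tfrac12,\qquad\sum_{j<d}|w_j|^2\le1+16\eta aK,\qquad U\le\frac3a+(1+16\eta)K .
\end{equation}

In case~(i), $|w_j|\le2\eta$ for $j<d$. Lemma~\ref{L:K}, used with $\eta$ and with~$2\eta$, gives
$$
\re\tr R\le\tr R_r\le\frac1a+\frac K{1-\eta},\qquad\tr R_{r^2}\ge\Bigl(1-\frac{2\eta}{1-2\eta}\Bigr)K .
$$
So $U\le3/a+(1+8\eta)K$. By~\eqref{elem}, $\sum_{j<d}|w_j|^2\le4\eta a\re\tr R\le1+5\eta aK$.

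In case~(ii), let $\theta=\theta_j$ with $j<d$, and put $\nu:=1-\theta\ge\gamma$. The ray of argument $-\omega$ has distance at least $|\omega|/4$ from~$1$. Hence
$$
|1-\zb\theta|\ge\max(\nu,|\omega|/4)\ge a/(4\eta).
$$
So $|w_j|\le\min(8\eta,2a/\nu)$, which gives the first two claims. The contribution of~$\theta$ to~$U$ is at most
$$
\min\Bigl(\frac1\nu,\frac{4\eta}a\Bigr)+\frac{2a\theta}{(\nu+a\theta)^2}.
$$
If $a\le8\eta\nu$, this is at most $(1+16\eta)/\nu$. Otherwise each of its two terms is at most $1/(2\nu)$. The eigenvalue $\theta_d$ contributes at most $3/a$. This proves~\eqref{three}.

We now follow the proof of Carleman's inequality \cite[Section~XI.6]{DS}. Let $\sigma_0\ge\dots\ge\sigma_d$ be the singular values of~$W$. Since $\sigma\le e^{(\sigma^2-1)/2}$,
$$
\sigma_0\cdots\sigma_{d-1}\le\exp\bigl(\tfrac12\|W\|_{\HS}^2-\tfrac d2\bigr)=\exp\Bigl(\tfrac12-\sum_{j\le d}\re w_j+\tfrac12\alpha^2\|R\|_{\HS}^2\Bigr).
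$$
By~\eqref{W}, $|1-w_d|=r\ge4/5$; also $\re w_d>0$. For $|w|\le1/2$ we have $|1-w|^{-1}e^{-\re w}\le e^{|w|^2}$. Thus $\det W\ne0$, and Lemma~\ref{L:HS} gives
$$
\|W^{-1}\|=\frac{\sigma_0\cdots\sigma_{d-1}}{|\det W|}\le C\exp\Bigl(\frac{aU}{1-\eta}+\sum_{j<d}|w_j|^2\Bigr).
$$
Now use~\eqref{three} and $(1+16\eta)/(1-\eta)+16\eta\le1+35\eta$.
\end{proof}

\begin{lemma}\label{L:TV}
For every set~$A$ of states and every integer $t\ge0$,
$$
|P^t(x,A)-\pi(A)|\le CD\eta^{-2}e^{-\eta\gamma(t-K')}.
$$
\end{lemma}

\begin{proof}
Put $v:=\eta\gamma(t-K')$. We may assume $v\ge1$. Let $\varphi:=\mathbf 1_A-\pi(A)$ and $g(s):=P^s\varphi(x)$. We must bound $|g(t)|$. By~\eqref{W}, $(\zeta I-P)^{-1}=\zb RW^{-1}$.

Suppose first that $X$ has real spectrum. Let $a(\omega):=\eta\max(\gamma,|\omega|)$. The closed curve $\zeta=(1-a(\omega))e^{i\omega}$ surrounds $\theta_0,\dots,\theta_{d-1}$ but not~$1$, so
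$$
P^t-\Pi=\frac1{2\pi i}\oint\zeta^t(\zeta I-P)^{-1}\,d\zeta .
$$
On this curve $|\zeta|^t\le e^{-a(\omega)t}$ and $|d\zeta|\le2\,d\omega$. By~\eqref{point} and Lemma~\ref{L:res}(ii),
$$
|g(t)|\le C\int_0^\infty\frac{e^{-a(\omega)(t-K')}}{\eta\,a(\omega)}\,d\omega\le C\eta^{-2}e^{-v}(1+v^{-1}),
$$
as required.

For general spectrum take $a=\eta\gamma$, so that $m$ does not depend on~$\omega$. Since $\pi\varphi=0$ and $r>1-\gamma$, and since $W^{-1}=I+\alpha W^{-1}R$,
$$
\sum_{s\ge0}g(s)\zeta^{-s-1}=(\zeta I-P)^{-1}\varphi(x)=\zb\,\bigl[R\varphi(x)+\alpha RW^{-1}R\varphi(x)\bigr].
$$
By~\eqref{point} and Lemma~\ref{L:res}(i), the modulus of this expression is at most $|R\varphi(x)|+C\eta^{-1}e^{aK'}\|R\varphi\|$. For each~$y$, the average of $|R\varphi(y)|^2$ over~$\omega$ is $\sum_sr^{2s}|P^s\varphi(y)|^2\le1/a$. So Parseval's identity gives
\begin{equation}\label{L2}
\sum_{s\ge0}r^{-2s}g(s)^2\le C\eta^{-2}a^{-1}e^{2aK'}.
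\end{equation}

We pass to a single term by an argument for shift-invariant spaces, as in Borwein and Erd\'elyi~\cite{BE}. Let $n:=\lceil1/a\rceil$, and note that $t\ge n$ because $v\ge1$. As $\chi$ ranges over real functions on the states, the vectors $\xi=(r^{-i}P^i\chi(x))_{0\le i<n}$ form a subspace of~$\mathbb R^n$ of dimension at most $d+1$. The orthogonal projection onto this subspace has trace at most $d+1$, so one of its diagonal entries, say the $s$th, is at most $(d+1)/n$. Then $\xi_s^2\le(d+1)\,a\sum_i\xi_i^2$ for every~$\xi$ in the subspace. Take $\chi=r^{-(t-s)}P^{t-s}\varphi$ and use~\eqref{L2} to get
$$
r^{-2t}g(t)^2\le C(d+1)\eta^{-2}e^{2aK'}.
$$
Since $r\le e^{-a}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(b)]
We use the standard passage from total variation to separation (compare \cite[Chapter~4]{AF}). For $p,q\ge0$ we have $pq\ge1-(1-p)^+-(1-q)^+$. Hence
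\begin{align*}
f_{xy}(2s)&=\sum_z\pi(z)f_{xz}(s)f_{zy}(s)\\
&\ge1-\sum_z\pi(z)(1-f_{xz}(s))^+-\sum_z\pi(z)(1-f_{zy}(s))^+ .
\end{align*}
The last two sums are the total variation distances from~$\pi$, at time~$s$, of $X$ started at~$x$ and of its reversal started at~$y$. The reversal has the same eigenvalues, so Lemma~\ref{L:TV} bounds both. Taking $s=\lfloor t/2\rfloor$ proves~\eqref{tail} in discrete time.

In continuous time apply this result to the kernel $e^{\delta G}$, which has real spectrum if $X$ does. Its parameters satisfy $\delta K_\delta\to K$ and $\gamma_\delta/\delta\to\gamma$ as $\delta\downarrow0$, and \eqref{tail} follows from~\eqref{sep}.

Finally, integrating~\eqref{tail} gives
$$
\EE\,T_x\le2(1+35\eta)K+2(\eta\gamma)^{-1}\bigl[1+\log(CD\eta^{-2})\bigr].
$$
Take $\eta=\min(1/20,\sqrt{\Delta/K})$. Then $\eta^{-2}\le400+\gamma K/\log2$, so the bracket is at most $C\gamma\Delta$. This proves~\eqref{mean}.
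\end{proof}

\section{Constructions for Theorem~\ref{T:limits}}\label{S:construct}

Part~(a) of Theorem~\ref{T:limits} follows at once from Theorem~\ref{T:main}. Indeed, for each fixed~$\eta$,
$$
\PP\bigl(T\le(1-3\eta)K\bigr)+\PP\bigl(T>(2+80\eta)K\bigr)\le CD\eta^{-2}e^{-\eta^2\gamma K}\to0 .
$$
It suffices to prove part~(b) in continuous time. For if $G$ has real simple eigenvalues and $\delta$ is small, then $I+\delta G$ has positive simple eigenvalues and the same value of~$\gamma K$, and its law of $T/K$ tends to that of~$G$ as $\delta\downarrow0$.

In the construction every chain starts at its lowest state, and we write $f_y(t):=\PP(X_t=y)/\pi(y)$, again with value~$0$ for $t<0$.

\subsection{Attaching a fast path}

Let $X$ be an ergodic continuous-time skip-free chain with real simple eigenvalues. Let $w$ be a probability vector on its states, and put $f_w:=\sum_yw(y)f_y$. For $n\ge1$ let
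$$
\eps:=32^{-n},\qquad\lambda_i:=(n+i)\log2\quad(1\le i\le n).
$$
Form a chain $X^{(n)}$ by placing new states $1'<\dots<n'$ below the old ones. State $i'$ moves up by one at rate~$\lambda_i$. Each old state~$y$ keeps its transitions, and in addition jumps to~$1'$ at rate $\eps w(y)/\pi(y)$. The new chain is ergodic and skip-free.

Let $S_1<\dots<S_n$ be the partial sums of independent exponential variables with rates $\lambda_1,\dots,\lambda_n$. Let $q_i$ be the density of~$S_i$, and let $S'$ be an independent copy of~$S_n$.

\begin{lemma}\label{L:attach}
Fix $X$ and~$w$, and let $n\to\infty$.

\emph{(a)} $S_n\to1$ in probability. Also $q_n(t)/\eps\to\infty$ uniformly on $[1,5]$, and $q_n(t)/\eps\to0$ for $t\ge8$.

\emph{(b)} For large~$n$ the eigenvalues of $X^{(n)}$ are real and simple, and $K^{(n)}\to K+1$ and $\gamma^{(n)}\to\gamma$.

\emph{(c)} Uniformly over old states~$y$, over $1\le i\le n$, and over bounded~$t$,
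\begin{align*}
f^{(n)}_y(t)&=\EE\,f_y(t-S')+o(1),\\
f^{(n)}_{i'}(t)&=(1+o(1))\,q_i(t)/\eps+\EE\,f_w(t-S'-S_i)+o(1).
\end{align*}
\end{lemma}

\begin{proof}
(a) We have $\sum\lambda_i^{-1}\to1$ and $\sum\lambda_i^{-2}\to0$, so $S_n\to1$. Moreover $S_n$ is distributed as the $n$th smallest of $2n$ independent exponential variables with rate $\log2$. Thus
$$
q_n(t)=n\binom{2n}n(\log2)\,2^{-(n+1)t}(1-2^{-t})^{n-1}.
$$
So $(q_n(t)/\eps)^{1/n}\to128\cdot2^{-t}(1-2^{-t})$, locally uniformly in $t>0$. The limit exceeds~$3$ on $[1,5]$ and is less than $1/2$ for $t\ge8$.

(b) Let $v$ be the column vector with entries $w(y)/\pi(y)$. Put
$$
L(z):=-G+\eps\operatorname{diag}(v)-zI,\qquad A(z):=\prod_{i=1}^n(1-z/\lambda_i).
$$
Eliminating the new states by a Schur complement shows that the characteristic polynomial of $-G^{(n)}$ is a constant multiple of
$$
\Psi(z):=A(z)\det L(z)-\eps\,[\operatorname{adj}L(z)\,v](0).
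$$
Locally uniformly, $\Psi(z)\to e^{-z}\det(-G-zI)$. The limit changes sign at each of the $d+1$ old eigenvalues, so $\Psi$ has $d+1$ real zeros converging to them.

At $z_i:=(n+i+\frac12)\log2$, where $0\le i\le n$, the sign of~$A$ is $(-1)^i$, and
$$
|A(z_i)|=\prod_{j=1}^n\frac{|j-i-\frac12|}{n+j}\ge2^{-n}\,i!\,(n-i)!\,\frac{n!}{(2n)!}\ge16^{-n}>\eps .
$$
For large~$n$ the numbers $\det L(z_i)$ all have the same sign, and $|L(z_i)^{-1}v(0)|\le1$. Hence $\Psi(z_i)$ alternates in sign, and $\Psi$ has a zero in each interval $(z_{i-1},z_i)$, whose midpoint is~$\lambda_i$. We have now found $n+d+1$ distinct real zeros, which is all of them. The reciprocals of the $n$ large ones have sum tending to~$1$.

(c) Let $\pi^{(n)}$ be the new stationary distribution. Put
$$
J(t):=\eps\sum_yv(y)\,\PP(X^{(n)}_t=y),\qquad J_\infty:=\eps\sum_yv(y)\,\pi^{(n)}(y),
$$
with $J(t):=0$ for $t<0$. These are the rates of entrance to~$1'$ at time~$t$ and in stationarity. Decomposing at the last entrance gives
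\begin{equation}\label{entrance}
\lambda_i\,\PP(X^{(n)}_t=i')=q_i(t)+\EE\,J(t-S_i),\qquad\lambda_i\,\pi^{(n)}(i')=J_\infty .
\end{equation}
The new states therefore have total stationary mass $O(\eps)$. The restriction of $\pi^{(n)}$ to the old states solves the balance equations of~$G$ up to $O(\eps)$. So this restriction tends to~$\pi$, and $J_\infty/\eps\to1$.

In bounded time, a jump to~$1'$ occurs with probability $O(\eps)$. Until such a jump, the chain crosses the new states once and then moves like~$X$. Hence $\PP(X^{(n)}_t=y)=\pi(y)\,\EE\,f_y(t-S')+O(\eps)$. This gives the first formula, and also $J(t)/\eps=\EE\,f_w(t-S')+o(1)$. The second formula now follows from~\eqref{entrance}.
\end{proof}

\subsection{Proof of Theorem~\ref{T:limits}(b)}

Fix a large integer~$k$, and put
$$
\delta:=k^{-1/3},\qquad\ell:=\lceil k^{2/3}\rceil,\qquad F(t):=(1-e^{-\delta t})^+,\qquad\rho:=F(\ell).
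$$
Then $F(6)\to0$ and $\rho\to1$ as $k\to\infty$. Define a nonincreasing sequence by
$$
p_j:=1\quad(0\le j\le\ell),\qquad p_j:=\max\bigl\{\mu\bigl((1+j/k,2]\bigr),\,1/k\bigr\}\quad(\ell<j\le k),
$$
and let $c_j:=p_j/p_{j-1}\in(0,1]$.

Stage~$0$ is the two-state chain with both rates $\delta/2$. Call its upper state~$y_0$. It has $K=1/\delta$, $\gamma=\delta$, and $f_{y_0}=F$, and its lower state has $f\ge F$. For $j=1,\dots,k$, stage~$j$ is obtained from stage $j-1$ by attaching a path with
$$
w=c_j\delta_{y_{j-1}}+(1-c_j)\delta_{y_0},
$$
where $\delta_y$ is unit mass at~$y$. Let $y_j$ be the highest state of this path.

To track the ratios, fix a continuous function $B\ge0$ that is supported in $[1,5]$ and equals~$k$ on $[2,4]$. Define $\beta_0:=F$ and, for $j\ge1$,
$$
\alpha_j(t):=c_j\beta_{j-1}(t)+(1-c_j)F(t-j+1),\qquad\beta_j(t):=B(t)+\alpha_j(t-2).
$$
Let $\alpha^*_j(t):=\inf_{s\ge t}\alpha_j(s)$. All these functions are nonnegative, bounded, and uniformly continuous, and they vanish for $t\le0$.

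\begin{lemma}\label{L:stages}
The path lengths can be chosen so that stage~$j$ has real simple eigenvalues and satisfies the following for $0\le t\le3k$, each relation holding up to an additive error of at most $j/k^2$:
\begin{enumerate}
\item[\rm(i)] $K=\delta^{-1}+j$, $\gamma=\delta$, and $f_{y_0}(t)=F(t-j)$; also $f_y(t)\ge F(t-j)$ for the other state~$y$ of stage~$0$;
\item[\rm(ii)] $f_{y_j}(t)\ge\beta_j(t)$;
\item[\rm(iii)] $f_y(t)\ge\alpha_i^*(t-j+i-2)$ for each state~$y$ added at a stage $i\in\{1,\dots,j\}$;
\item[\rm(iv)] $f_{y_i}(i+j+6)\le1-p_i+F(6)$ for $0\le i\le j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The relations hold at stage~$0$. Assume them at stage $j-1$, and apply Lemma~\ref{L:attach} with $n\to\infty$. Part~(b) of that lemma handles the eigenvalues. The ratios of the old states are delayed by $S'\to1$. This gives (i), and also (iii) and~(iv) for $i<j$.

Up to the old error we have $f_w\ge\alpha_j$ on $[0,3k]$. Since $S'+S_n\to2$ and $q_n/\eps\to\infty$ uniformly on the support of~$B$, we get~(ii). Since $\alpha_j^*$ is nondecreasing and every partial sum is at most~$S_n$, we get (iii) for all the new states simultaneously. Finally, $2j+6\ge8$, so $f^{(n)}_{y_j}(2j+6)\to f_w(2j+4)$. Up to the old error this limit is at most
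$$
c_j[1-p_{j-1}+F(6)]+1-c_j\le1-p_j+F(6).
$$
Choose $n$ so large that each error grows by at most $k^{-2}$.
\end{proof}

We next bound the functions $\alpha_i^*$. Induction on~$j$ gives
\begin{align*}
\beta_j(t)&\ge kp_j&&\text{for }2\le t\le2j+2,\ j\ge1,\\
\beta_j(t)&\ge(1-p_j)\rho&&\text{for }t\ge2j,\\
\beta_j(t)&\ge\rho&&\text{for }t\ge2j+\ell .
\end{align*}
For the first line use $B$ on $[2,4]$ and $c_j\beta_{j-1}(t-2)$ beyond. For the second, use $c_j(1-p_{j-1})+1-c_j=1-p_j$, and note that $c_j<1$ implies $F(j-1)\ge\rho$. The third is immediate from the recursion. Since $kp_j\ge1$, the first two lines give $\beta_j(t)\ge(1-p_j)\rho$ for all $t\ge2$. Therefore
\begin{equation}\label{astar}
\alpha^*_i(i-1+\ell)\ge(1-p_i)\rho,\qquad\alpha^*_i(2i-2+\ell)\ge\rho .
\end{equation}

Consider stage~$k$ at time $t=k+j+\ell$, where $1\le j\le k$. The lower bound in~(iii) is $\alpha_i^*(i+j+\ell-2)$. By~\eqref{astar} it is at least~$\rho$ if $i\le j$, and at least $(1-p_i)\rho\ge(1-p_j)\rho$ if $i>j$. The lower bound in~(i) is at least~$\rho$. Together with (iv) and~\eqref{sep}, this yields
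\begin{align*}
\PP(T\le k+j+\ell)&\ge(1-p_j)\rho-1/k&&(1\le j\le k),\\
\PP(T\le k+j+6)&\le1-p_j+F(6)+1/k&&(0\le j\le k).
\end{align*}

Let $k\to\infty$. The cases $j=0$ and $j=k$ show that $T/k$ is asymptotically confined to $[1,2]$. If $1+j/k\to s\in(1,2)$ and $\mu(\{s\})=0$, then $1-p_j\to\mu([1,s])$. Since $\ell=o(k)$, it follows that $T/k$ converges in law to~$\mu$. By~(i), $K\sim k$ and $\gamma K\sim k^{2/3}$. This completes the proof.\qed

\begin{remark}\label{R:log}
With complex eigenvalues, there are discrete-time skip-free chains such that $d\to\infty$ and $\gamma K\ge c\log d/(\log\log d)^2$, and yet $T/K\to\infty$ in probability.

Let $N:=\lceil\log^2n\rceil$. Draw $A_1,\dots,A_N$ independently and uniformly from $\{n+1,\dots,2n\}$, and put $\phi(u):=N^{-1}\sum_iu^{A_i}$. The age chain of the renewal process with lifetime generating function~$\phi$ is skip-free, and $\det(I-uP)=1-\phi(u)$. The polynomial $Q(u):=(1-\phi(u))/(1-u)$ has nonnegative coefficients, so $K=d-Q'(1)/Q(1)\le2n$.

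As $n\to\infty$, $\phi(e^{z/n})\to e^z(e^z-1)/z$ locally uniformly, in probability. On the imaginary axis the limit equals~$1$ only at $z=0$, where its derivative is nonzero. For $10\le|y|\le\pi n$, the mean of $\phi(e^{iy/n})$ has modulus less than $1/3$. Hoeffding's inequality on a grid of $O(n)$ points shows that, with probability tending to~$1$, $|\phi(e^{iy/n})|\le1/2$ throughout this range. Also $|\phi(e^{(s+iy)/n})-\phi(e^{iy/n})|\le e^{2s}-1$ for $s\ge0$. Using Hurwitz's theorem for $|y|\le10$, we can therefore fix the $A_i$ so that $1$ is the only zero of $1-\phi$ in $|u|\le e^{c/n}$. Then $\gamma\ge c/n$.

Let $M:=\lfloor\log n/(5\log\log n)\rfloor$. At most $(N+1)^{2M}<n$ integers up to $2Mn$ are sums of the~$A_i$, so $P^t(0,0)=0$ for some $t\ge Mn$. Now attach below~$0$ a deterministic path of $L:=\lceil nM/\log M\rceil$ states, and let $0$ jump to the lowest of them with a very small probability. As that probability tends to~$0$, the eigenvalues tend to the old ones together with $L$ zeros, and the ratio $f_0(L+t)$ tends to~$0$. The resulting chains have $K\sim L$, $\gamma K\ge cM/\log M$, and $\PP(T>Mn)\to1$.
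\end{remark}

\section{Proof of Theorem~\ref{T:order}}\label{S:order}

For the lower bound, let $t^*:=\max_x\EE\,T_x$. If $t\ge2t^*$ (in discrete time, if $t\ge\lfloor2t^*\rfloor$), then Markov's inequality and~\eqref{sep} give
$$
1+h(t)=\sum_x\pi(x)f_{xx}(t)\ge\tfrac12 .
$$
So $\tau\le2t^*$. For skip-free chains we also have $K\le t^*$, by Theorem~\ref{T:main}(a).

For the upper bound it suffices to treat discrete time. Indeed, the kernel $e^{\delta G}$ has $\delta K_\delta\to K$ and $\delta\tau_\delta\le\tau+\delta$, and its fastest SSTs satisfy $\EE\,T_x\le\delta\,\EE\,T_x^{(\delta)}$. So let $P$ be any ergodic kernel. Put $M:=K+\tau$. Since $\re\,(1-\theta_j)^{-1}\ge1/2$, we have $M\ge1/2$.

Let $Z:=\sum_{t\ge0}(P^t-\Pi)$, so that $\tr Z=K$, and let $H_y:=\min\{t\ge0:X_t=y\}$ as before. We use two standard facts \cite[Section~2.2]{AF}. First,
\begin{equation}\label{Z}
\pi(y)\,\EE_xH_y=Z(y,y)-Z(x,y).
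\end{equation}
Second, for $x\ne y$, the chain started at~$x$ visits~$x$ on average $\pi(x)(\EE_xH_y+\EE_yH_x)$ times before~$H_y$.

By~\eqref{Z}, $\sum_y\pi(y)\,\EE_xH_y=K$ for every~$x$. So we may fix a state~$o$ with $\EE_\pi H_o\le K$. For every~$x$ we then have
\begin{equation}\label{hit}
\EE_xH_o\le\sum_y\pi(y)(\EE_xH_y+\EE_yH_o)\le2K .
\end{equation}
The same bound holds for the reversal, which has the same values of $K$ and of $\EE_\pi H_o=Z(o,o)/\pi(o)$.

\begin{lemma}\label{L:return}
The function $f:=f_{oo}$ satisfies $f(t)\ge1/8$ for all $t\ge96M$.
\end{lemma}

\begin{proof}
Let $P_o$ be $P$ with row and column~$o$ deleted, and put $\kappa(s):=\tr P^s-\tr P_o^s\ge0$. Cramer's rule gives $\sum_tP^t(o,o)u^t=\det(I-uP_o)/\det(I-uP)$. Taking logarithmic derivatives, we find
\begin{equation}\label{newton}
tf(t)=\sum_{s=1}^t\kappa(s)f(t-s).
\end{equation}
The second standard fact gives $\sum_{s\ge0}\tr P_o^s=\EE_\pi H_o+K\le2K$. Also $\tr P^s\ge1/2$ for $s\ge\tau$. So $a(s):=(\frac12-\kappa(s))^+$ satisfies
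\begin{equation}\label{asum}
\sum_{s\ge1}a(s)\le\tfrac12\tau+2K\le2M .
\end{equation}
From $\sum_{s<t}(P^s-\Pi)=Z-P^tZ$, together with \eqref{Z} and~\eqref{hit}, we get
\begin{equation}\label{fsum}
t\le\sum_{0\le s<t}f(s)\le t+2M .
\end{equation}

We use~\eqref{newton} twice. Let $b(s):=(\frac12-f(s))^+$. By \eqref{newton} and~\eqref{fsum}, $sf(s)\ge s/2-(a*f)(s)$, where $*$ denotes convolution. So $b(s)\le(a*f)(s)/s$. Apply this bound for $s\ge t/4$, and the bound $b(s)\le1/2$ for $s<t/4$. For $t\ge96M$, \eqref{asum} and~\eqref{fsum} give
$$
\sum_{0\le s<t}b(s)\le\frac12\Bigl(\frac t4+1\Bigr)+\frac4t\cdot2M(t+2M)\le\frac t8+10M .
$$
Since $\kappa$ and $f$ are nonnegative, $\kappa(s)f(t-s)\ge\frac14-\frac12a(s)-\frac12b(t-s)$. A second use of~\eqref{newton} now gives
$$
tf(t)\ge\frac t4-M-\frac t{16}-5M\ge\frac t8 .\qedhere
$$
\end{proof}

Fix states $x$ and~$y$. Let $H$ be the hitting time of~$o$ for the chain started at~$x$. Let $\widetilde H$ be an independent hitting time of~$o$ for the reversal started at~$y$. The strong Markov property gives $f_{xy}(t)\ge\EE\,f_{oy}(t-H)$. Applied to the reversal, it gives $f_{oy}(s)=\EE\,f(s-\widetilde H)$. By~\eqref{hit}, $\PP(H+\widetilde H\le8M)\ge1/2$. So Lemma~\ref{L:return} shows that, at time $t_0:=\lceil104M\rceil\le106M$,
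$$
f_{xy}(t_0)\ge\EE\,f(t_0-H-\widetilde H)\ge\tfrac1{16}.
$$
Thus $P^{t_0}=\frac1{16}\Pi+\frac{15}{16}Q$, where $Q$ is stochastic and $\pi Q=\pi$. Taking powers and using~\eqref{sep}, we get $\PP(T_x>jt_0)\le(15/16)^j$. Hence $\EE\,T_x\le16t_0\le1700M$, and Theorem~\ref{T:order} is proved.

\begin{remark}\label{R:start}
Two skip-free chains with the same eigenvalues can have values of $\EE\,T_0$ of different orders. For small $\delta>0$ consider the birth-and-death kernel
$$
P=\begin{bmatrix}1-\delta&\delta&0\\ \delta^2&0&1-\delta^2\\0&1&0\end{bmatrix},
$$
whose stationary distribution is proportional to $(\delta,1,1-\delta^2)$. Its non-unit eigenvalues are $\theta_0=1-\delta-\xi$ and $\theta_1=-1+\xi$, where $\xi\sim\delta^2/2$. The corresponding eigenfunctions are $(\delta/(\theta_j-1+\delta),\,1,\,1/\theta_j)$. The spectral expansion gives $1-f_{0y}(t)\le C(\theta_0^t+\delta|\theta_1|^t)$ for each~$y$, so $\EE\,T_0\le C/\delta$. On the other hand, $P^t(2,1)\le t\delta^2$ for even~$t$, so $\EE\,T_2\ge c/\delta^2$. Reversing the order of the states gives a skip-free chain with the same eigenvalues and $\EE\,T_0\ge c/\delta^2$. Since $K\sim1/\delta$, this example also shows that $\tau$ cannot be omitted from Theorem~\ref{T:order}.
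\end{remark}

\begin{thebibliography}{99}

\bibitem{AD}
Aldous, D.\ and Diaconis, P.\ \ Strong uniform times and finite random walks.
\emph{Adv.\ in Appl.\ Math.} {\bf 8} (1987), 69--97.

\bibitem{AF}
Aldous, D.\ and Fill, J.~A.\ \ \emph{Reversible Markov Chains and Random Walks on Graphs.}
Unfinished monograph, 2002; recompiled 2014.

\bibitem{BE}
Borwein, P.\ and Erd\'elyi, T.\ \ Nikolskii-type inequalities for shift invariant function spaces.
\emph{Proc.\ Amer.\ Math.\ Soc.} {\bf 134} (2006), 3243--3246.

\bibitem{BS}
Brown, M.\ and Shao, Y.~S.\ \ Identifying coefficients in the spectral representation for first passage time distributions.
\emph{Probab.\ Eng.\ Inform.\ Sci.} {\bf 1} (1987), 69--74.

\bibitem{CP}
Choi, M.~C.~H.\ and Patie, P.\ \ Skip-free Markov chains.
\emph{Trans.\ Amer.\ Math.\ Soc.} {\bf 371} (2019), 7301--7342.

\bibitem{DSC}
Diaconis, P.\ and Saloff-Coste, L.\ \ Separation cut-offs for birth and death chains.
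\emph{Ann.\ Appl.\ Probab.} {\bf 16} (2006), 2098--2122.

\bibitem{DS}
Dunford, N.\ and Schwartz, J.~T.\ \ \emph{Linear Operators, Part~II.} Interscience, 1963.

\bibitem{TTS}
Fill, J.~A.\ \ Time to stationarity for a continuous-time Markov chain.
\emph{Probab.\ Eng.\ Inform.\ Sci.} {\bf 5} (1991), 61--76.

\bibitem{Fill}
Fill, J.~A.\ \ On hitting times and fastest strong stationary times for skip-free and more general chains.
\emph{J.\ Theoret.\ Probab.} {\bf 22} (2009), 587--600; arXiv:0708.4258.

\bibitem{J}
Jerison, D.\ \ General mixing time bounds for finite Markov chains via the absolute spectral gap.
Preprint, 2013; arXiv:1310.8021.

\bibitem{MZZ}
Mao, Y.~H., Zhang, C.\ and Zhang, Y.~H.\ \ Separation cutoff for upward skip-free chains.
\emph{J.\ Appl.\ Probab.} {\bf 53} (2016), 299--306.

\bibitem{SRW}
Szehr, O., Reeb, D.\ and Wolf, M.~M.\ \ Spectral convergence bounds for classical and quantum Markov processes.
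\emph{Comm.\ Math.\ Phys.} {\bf 333} (2015), 565--595.

\end{thebibliography}
\end{document}
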